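\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\pl}{\underline{p}}
\newcommand{\pu}{\overline{p}}
\newcommand{\rl}{\underline{\rho}}
\newcommand{\ru}{\overline{\rho}}
\newcommand{\PM}{\mathsf{PM}}
\newcommand{\BVP}{\mathsf{BVP}}
\newcommand{\Son}{S_{\mathsf{online}}}
\newcommand{\Soff}{S_{\mathsf{offline}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Posted Prices under Convex Supply Costs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the online sale of a resource with a capacity limit and a strictly-convex supply cost. Tan, Sun, Leon-Garcia, Wu and Tsang (2020) determined the optimal competitive ratio for social welfare in this model. They showed that it is attained by a unique pricing function, which solves a boundary value problem. We give a short, self-contained proof of their theorem, including uniqueness. A single initial value problem produces a price curve along which the offline and online profits keep a fixed ratio. Posting this curve achieves that ratio. Bidding along the same curve, at the expected utilization of any given algorithm, shows that no better ratio is possible. The proof needs no case analysis of the setup and no minimization over differential equations. It also covers zero and linear costs, and its lower bound holds for randomized algorithms.
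\end{abstract}

\section{Introduction}
We study a supplier who sells a divisible resource to self-interested agents arriving one at a time. Each agent asks for a small quantity and values it at between $\pl$ and $\pu$ per unit. The supplier must answer at once, can sell at most one unit in total, and pays a convex cost $f(y)$ for selling $y$ units. The objective is the social welfare, which is the value served minus the cost. A typical application is a data center whose energy bill grows faster than its load.

The difficulty is that every sale makes later sales more expensive, while every refusal may turn out to be the last chance to sell. Tan et al.\ \cite[Theorem 3]{Tan2020} found the best way to balance these risks. The price stays at $\pl$ up to a critical utilization and then rises to $\pu$ along the solution of a boundary value problem (BVP). No online algorithm has a better competitive ratio, and no other pricing function has the same one. This paper gives a simpler proof of that theorem.

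\subsection{Related Results}
Without supply costs, the model is the online knapsack problem with small items, for which Zhou et al.\ \cite{Zhou2008} obtained the optimal ratio $1+\ln(\pu/\pl)$. Three ideas that we use come from the neighboring problems of search and trading. The first is to sell just enough to maintain a target ratio, as in the threat-based policy of El-Yaniv et al.\ \cite{ElYaniv2001} and its development by Lin et al.\ \cite{Lin2019}. The second, also from \cite{ElYaniv2001}, is to replace a randomized algorithm by its expected allocation. The third is the adversary of Lorenz et al.\ \cite{Lorenz2009} for deterministic $k$-search, which repeats each optimal reservation price until the algorithm accepts it. Sun et al.\ \cite{Sun2020} also link threshold functions to worst-case instances.

With supply costs, posted prices were analyzed by Blum et al.\ \cite{Blum2011}, and Huang and Kim \cite{Huang2015} related the optimal ratio to a differential equation. The closest work to ours is the original proof in \cite{Tan2020}, which has three parts. A primal-dual argument turns a solution of the BVP with parameter $\alpha$ into an $\alpha$-competitive mechanism. Conversely, a solution is extracted from any $\alpha$-competitive algorithm, by passing to the least solution of a nonlinear Gronwall-type inequality. Finally, the smallest feasible $\alpha$ is located. This last part has three cases, and in the main one two BVPs are joined by studying the monotonicity of two implicitly defined functions.

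Later papers treat variants of the model, and they too derive necessary equations from a hypothetical algorithm. For $k$ indivisible units, Tan, Yu, Boutaba and Leon-Garcia \cite{Tan2023} develop sufficient and necessary systems of equations separately, and recover the differential equation as $k\to\infty$. Nekouyan Jazi et al.\ \cite{Jazi2025} sharpen the randomized lower bound using a pointwise infimum of feasible allocation functions. Sang et al.\ \cite{Sang2026} drop the bounds on values and describe families of optimal designs for smooth costs of bounded elasticity, with an extension to hard capacities. Their starting point is again the equivalence between competitive algorithms and solutions of a differential equation. We know of no earlier proof of the theorem that avoids this equivalence.

\subsection{Our Contributions and Techniques}
The theorem and the mechanism are due to \cite{Tan2020}. Our contribution is the proof, which differs in two places.

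First, \emph{the price curve certifies its own optimality}. Suppose that the profit earned along a curve is exactly a $1/\alpha$ fraction of the best profit available at the current price. If agents bid along this curve, evaluated at the expected utilization of an algorithm, then that algorithm cannot beat the ratio $\alpha$. This combines the second and third ideas above with Jensen's inequality, and takes one displayed line, Eq.~\eqref{eq:lower}. It therefore suffices to find one such curve for one value of $\alpha$. The second part of the original proof and the minimization in its third part both disappear.

Second, \emph{we solve for the profit instead of the price}. In this variable, the flat segment and both rising segments obey the same globally Lipschitz equation, in all three cases. The curve then comes from one application of the intermediate value theorem.

The upper bound is the usual weak-duality argument \cite{Huang2015,Tan2020}, which we give with an explicit error term. Beyond elementary analysis, the only result that we quote is the textbook theorem on Lipschitz initial value problems stated in Section~\ref{sec:overview}.

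\section{Problem Setup}
This section recalls the model of \cite{Tan2020}, largely in the same notation.

\subsection{The Model}
An arrival instance $\mathcal{A}$ is a finite sequence of requests $(r_n,v_n)$, $n=1,\dots,N$. Agent $n$ gains the value $v_n$ if she receives at least $r_n>0$ units, and nothing otherwise. Her utility is this gain minus her payment. An online algorithm does not know $N$, and irrevocably chooses $x_n\in\{0,1\}$ when request $n$ arrives. Its \emph{utilization} $y_n=\sum_{i\le n}r_ix_i$ may not exceed $1$, and its social welfare is
\[
\Son(\mathcal{A})=\sum_{n=1}^N v_nx_n-f(y_N).
\]
The maximum of this expression over all feasible choices is denoted by $\Soff(\mathcal{A})$.

\subsection{Assumptions}
The supplier knows the \emph{setup} $\mathcal{S}=\{f,\pl,\pu\}$. Here $f:[0,1]\to\mathbb{R}$ is non-decreasing and differentiable, $f(0)=0$, and $f'(0)<\pl\le\pu$. The setup is \emph{convex} if $f$ is strictly convex, and \emph{linear} if $f(y)=qy$ with $q\ge0$. Every setup below is of one of these two kinds, so $f'$ is continuous and non-decreasing.

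\begin{assumption}
Each valuation density $v_n/r_n$ lies in $[\pl,\pu]$.
\end{assumption}

\begin{assumption}
Each size $r_n$ is at most $\varepsilon$, and performance is measured as $\varepsilon\to0$.
\end{assumption}

An instance satisfying these bounds is an \emph{$\varepsilon$-instance}. The second assumption is written $r_n\ll1$ in \cite{Tan2020}, where it is likewise used as a limit.

\subsection{Definitions}
(\textbf{Incentive Compatibility}) A mechanism is \emph{incentive compatible (IC)} if no agent can raise her utility by misreporting her request.

(\textbf{Competitive Ratio}) An online algorithm, possibly randomized, is \emph{$\alpha$-competitive} if for each $\beta>\alpha$ there is an $\varepsilon>0$ such that
\begin{equation}\label{eq:ratio}
\Soff(\mathcal{A})\le\beta\,\E[\Son(\mathcal{A})]\quad\text{for every $\varepsilon$-instance }\mathcal{A}.
\end{equation}
The \emph{optimal competitive ratio} $\alpha_*(\mathcal{S})$ is the infimum of all $\alpha\ge1$ for which such an algorithm exists.

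\section{Online Mechanism Design}
This section introduces the conjugate of the cost, the price curves that we look for, and the mechanism that posts them.

\subsection{Preliminaries}
For a price $p\ge\pl$, define the profit function and its maximum by
\[
F_p(y)=py-f(y),\qquad h(p)=\max_{0\le y\le1}F_p(y).
\]
The maximizer $\rho(p)$ equals $f'^{-1}(p)$ if $p<f'(1)$, and $1$ otherwise. It is positive, continuous and non-decreasing in $p$, and
\begin{equation}\label{eq:sign}
f'<p\ \text{ on }[0,\rho(p)),\qquad f'>p\ \text{ on }(\rho(p),1].
\end{equation}
Put $\rl=\rho(\pl)$ and $\ru=\rho(\pu)$. By Eq.~\eqref{eq:sign}, $F_{\pl}$ is strictly increasing on $[0,\rl]$, so $h(\pl)>0$. Since $f$ is non-decreasing, rounding $\rho(p)$ down to a multiple of $\delta>0$ loses little:
\begin{equation}\label{eq:round}
F_p\big(\delta\lfloor\rho(p)/\delta\rfloor\big)\ge h(p)-\pu\,\delta\qquad\text{for }p\in[\pl,\pu].
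\end{equation}

(\textbf{From Profit to Price}) For $\pl\le p_1<p_2$, the definition of $h$ gives
\[
\rho(p_1)(p_2-p_1)\le h(p_2)-h(p_1)\le\rho(p_2)(p_2-p_1).
\]
Hence $h'=\rho\ge\rl>0$, and $h$ is a $C^1$ increasing bijection from $[\pl,\infty)$ onto $[h(\pl),\infty)$. The function
\[
P(z)=h^{-1}\big(\max\{z,h(\pl)\}\big),\qquad z\in\mathbb{R},
\]
is therefore non-decreasing and $(1/\rl)$-Lipschitz. It is the lowest price $p\ge\pl$ at which a profit of at least $z$ is possible.

\subsection{Design Principles}
Selling $y$ units along a price curve $\varphi$ earns the profit
\[
G(y)=\int_0^y\varphi(s)\,ds-f(y).
\]
As in \cite[Section 5.1]{Tan2020}, we compare it with $h(\varphi(y))$, the best profit at the current price.

\begin{definition}[Equalizer]
Let $\alpha\ge1$. A continuous non-decreasing function $\varphi:[0,1]\to[\pl,\pu]$ is an \emph{$\alpha$-equalizer} with \emph{threshold} $\omega\in(0,\rl]$ if $\varphi=\pl$ on $[0,\omega]$, $\varphi=\pu$ on $[\ru,1]$, and
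\begin{equation}\label{eq:equal}
\alpha G(y)=h(\varphi(y))\qquad\text{for all }y\in[\omega,\ru].
\end{equation}
\end{definition}

By Eq.~\eqref{eq:sign}, $G$ increases on $[0,\omega]$ and strictly decreases on $[\ru,1]$. An equalizer is constant on each of these intervals, so it satisfies
\begin{equation}\label{eq:below}
\alpha G(y)\le h(\varphi(y))\qquad\text{for all }y\in[0,1].
\end{equation}

\subsection{Posted Price Mechanism}\label{sec:PM}
A \emph{pricing function} is a non-decreasing map $\phi:[0,1]\to[\pl,+\infty]$. Prices below $\pl$ are excluded only because raising them to $\pl$ changes no allocation. The mechanism $\PM_\phi$ offers agent $n$ the unit price $\phi(y_{n-1})$. It serves her, and charges $r_n\phi(y_{n-1})$, exactly when
\[
v_n\ge r_n\phi(y_{n-1})\quad\text{and}\quad y_{n-1}+r_n\le1 .
\]

(\textbf{Incentive Compatibility of $\PM_\phi$}) An agent's report affects neither the unit price nor the remaining capacity that she faces. Fewer than $r_n$ units are worthless to her, and more units cost more. Her utility is thus at most $\max\{v_n-r_n\phi(y_{n-1}),0\}$ if her true request fits, and at most $0$ otherwise. A truthful report attains this bound, so $\PM_\phi$ is always IC. Waiting does not help either, since the price never falls and the remaining capacity never grows.

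\section{Main Results and Techniques}
We first state that an equalizer bounds the optimal ratio from both sides, and then state the theorem of Tan et al.

\subsection{Sufficient Conditions}
\begin{theorem}\label{thm:upper}
Let $\varphi$ be an $\alpha$-equalizer, and let $\phi$ equal $\varphi$ on $[0,\ru]$ and $+\infty$ beyond $\ru$. Then $\PM_\phi$ is IC and $\alpha$-competitive. More precisely, let $C=(2\pu+f'(1))/h(\pl)$. If $C\varepsilon<1/\alpha$, then every $\varepsilon$-instance satisfies
\[
\Son\ge(1/\alpha-C\varepsilon)\,\Soff .
\]
\end{theorem}

\subsection{Necessary Conditions}
\begin{theorem}\label{thm:lower}
Suppose that an $\alpha$-equalizer exists. If an online algorithm, possibly randomized, satisfies Eq.~\eqref{eq:ratio} for some $\beta>0$ and some $\varepsilon>0$, then $\beta\ge\alpha$.
\end{theorem}

(\textbf{Principle of Optimal Design}) The two theorems, both proved in Section~\ref{sec:bounds}, have the same hypothesis. Together they show that
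\begin{equation}\label{eq:principle}
\text{if an $\alpha$-equalizer exists, then }\alpha=\alpha_*(\mathcal{S}).
\end{equation}

\subsection{Optimal Designs for Convex Setups}
The boundary value problem of \cite{Tan2020} asks for a continuous function $\varphi$ on $[\omega,\ru]$ such that
\[
\BVP(\omega,\alpha)\quad
\begin{cases}
\varphi'(y)=\alpha\,\dfrac{\varphi(y)-f'(y)}{h'(\varphi(y))}, \quad y\in(\omega,\ru),\\[2mm]
\varphi(\omega)=\pl,\quad\varphi(\ru)\ge\pu .
\end{cases}
\]
We allow the interval to be a single point, which occurs when $\pl=\pu$.

\begin{theorem}[Tan et al.\ \cite{Tan2020}]\label{thm:main}
For every convex or linear setup $\mathcal{S}$, there is exactly one $\omega_*\in(0,\rl]$ with the following properties.
\begin{enumerate}
\item[(i)] The optimal competitive ratio is
\[
\alpha_*(\mathcal{S})=\frac{h(\pl)}{F_{\pl}(\omega_*)}=\frac{\pl\,\rl-f(\rl)}{\pl\,\omega_*-f(\omega_*)} .
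\]
\item[(ii)] $\BVP(\omega_*,\alpha_*(\mathcal{S}))$ has exactly one strictly increasing solution $\varphi_*$, and $\varphi_*(\ru)=\pu$. The mechanism $\PM_{\phi_*}$ is IC and $\alpha_*(\mathcal{S})$-competitive, where
\[
\phi_*(y)=
\begin{cases}
\pl&\text{if }0\le y<\omega_*,\\
\varphi_*(y)&\text{if }\omega_*\le y\le\ru,\\
+\infty&\text{if }y>\ru .
\end{cases}
\]
\item[(iii)] The threshold $\omega_*$ is the only $\omega\in(0,\rl]$ for which $\BVP\big(\omega,h(\pl)/F_{\pl}(\omega)\big)$ has a strictly increasing solution with $\varphi(\ru)=\pu$.
\item[(iv)] If $\psi$ is a pricing function and $\PM_\psi$ is $\alpha_*(\mathcal{S})$-competitive, then $\psi=\phi_*$ on $[0,\ru)$ and $\psi>\pu$ on $(\ru,1]$.
\end{enumerate}
\end{theorem}

For convex setups, parts (i), (ii) and (iv) are Theorem 3 of \cite{Tan2020}. Part (iii) is the characterization of $\omega_*$ that Theorems 5, 8 and 9 of that paper give case by case. The proof is in Section~\ref{sec:main}.

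\begin{remark}[Uniqueness]
Part (iv) does not assume that $\psi$ is continuous or has a flat segment. The freedom that it leaves is immaterial: every price above $\pu$ acts as $+\infty$, and the price at the single point $\ru$ decides at most one sale.
\end{remark}

\subsection{Optimal Designs for Linear Supply Costs}
For linear costs the equalizer is explicit, and we recover the logarithmic ratio of \cite{Zhou2008} and \cite[Corollary 2]{Tan2020}.

\begin{corollary}
If $f(y)=qy$, then
\[
\alpha_*(\mathcal{S})=\frac1{\omega_*}=1+\ln\frac{\pu-q}{\pl-q},\qquad
\varphi_*(y)=q+(\pl-q)\,e^{y/\omega_*-1}.
\]
\end{corollary}
\begin{proof}
Here $\rl=\ru=1$, $h(p)=p-q$ and $h(\pl)/F_{\pl}(\omega)=1/\omega$. The function $q+(\pl-q)e^{y/\omega-1}$ solves $\varphi'=(\varphi-q)/\omega$ with $\varphi(\omega)=\pl$. For the stated value of $\omega$ it equals $\pu$ at $y=1$. Now apply Theorem~\ref{thm:main}(i)--(iii).
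\end{proof}

\section{Proofs of Theorem \ref{thm:upper} and Theorem \ref{thm:lower}}\label{sec:bounds}
In the first proof the supplier follows the equalizer, and in the second the agents do.

\subsection{Proof of Theorem \ref{thm:upper}}
Incentive compatibility was shown in Section~\ref{sec:PM}. Fix an $\varepsilon$-instance, and put
\[
t=\min\{y_N+\varepsilon,\ru\},\qquad p=\varphi(t).
\]
No sale starts above $\ru$. Hence $|y_N-t|\le\varepsilon$, and each accepted agent pays the unit price $\varphi(y_{n-1})\le p$. Each rejected agent has density at most $p$. Indeed, if $t=\ru$ then $p=\pu$. If $t<\ru$, then every request fits, so a rejected agent has density strictly below $\varphi(y_{n-1})\le p$.

If $t<\omega$, then $p=\pl$, so nobody is rejected, and $y_N<\rl$. Dropping requests of total size $s$ would lose value at least $\pl s$ and, by Eq.~\eqref{eq:sign}, save cost at most $\pl s$. Thus $\Son=\Soff\ge0$.

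Now let $t\ge\omega$. Let $\gamma_n\ge0$ be the utility of agent $n$, and put $\Gamma=\sum_n\gamma_n$. By the first paragraph, $v_n\le\gamma_n+pr_n$ for every $n$. Summing over the offline solution gives $\Soff\le\Gamma+h(p)$. On the other hand,
\begin{align*}
\Son&=\Gamma+\sum_n\varphi(y_{n-1})(y_n-y_{n-1})-f(y_N)\\
&\ge\Gamma+G(y_N)-\pu\,\varepsilon\ \ge\ \Gamma+G(t)-\big(2\pu+f'(1)\big)\varepsilon .
\end{align*}
The first inequality holds because the $n$-th term of the Riemann sum falls short of the corresponding integral by at most $\varepsilon(\varphi(y_n)-\varphi(y_{n-1}))$. The second uses $|G'|\le\pu+f'(1)$. Since $G(t)=h(p)/\alpha$ and $h(p)\ge h(\pl)$, we conclude that
\[
\Son\ge\Gamma+(1/\alpha-C\varepsilon)h(p)\ge(1/\alpha-C\varepsilon)\,\Soff. \tag*{$\square$}
\]

\subsection{Proof of Theorem \ref{thm:lower}}
Let $\varphi$ be an $\alpha$-equalizer, and fix $\delta\in(0,\varepsilon]$. Define an infinite sequence of requests recursively. Request $n$ has size $\delta$ and density
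\[
p_n=\varphi(\mu_{n-1}),
\]
where $\mu_n=\E[y_n]$ is the algorithm's expected utilization after $n$ requests, and $\mu_0=0$. The sequence is deterministic: it depends on the algorithm, but not on the outcomes of its random choices. Since $\mu_n$ is non-decreasing, so is $p_n$, and $p_n$ has a limit $p\in[\pl,\pu]$.

Let $\mathcal{A}_N$ consist of the first $N$ requests. By the monotonicity of $\varphi$, Jensen's inequality and Eq.~\eqref{eq:below},
\begin{equation}\label{eq:lower}
\E[\Son(\mathcal{A}_N)]=\sum_{n=1}^N\varphi(\mu_{n-1})(\mu_n-\mu_{n-1})-\E[f(y_N)]
\le G(\mu_N)\le\frac{h(p_{N+1})}{\alpha}\le\frac{h(p)}{\alpha}.
\end{equation}
Offline, one can serve just the last $\lfloor\rho(p)/\delta\rfloor$ requests. Their densities tend to $p$ as $N\to\infty$, so Eq.~\eqref{eq:round} gives $\liminf_N\Soff(\mathcal{A}_N)\ge h(p)-\pu\,\delta$. Therefore $\beta\ge\alpha\big(1-\pu\,\delta/h(\pl)\big)$. Letting $\delta\to0$ completes the proof. \qed

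\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
It remains to construct an equalizer and to prove the uniqueness claims.

\subsection{Overview of the Proof}\label{sec:overview}
Along an equalizer, the scaled profit $z=\alpha G$ determines the price by $\varphi=P(z)$ on all of $[0,\ru]$, including the flat segment. We therefore study the equation
\begin{equation}\label{eq:ode}
z'(y)=\alpha\big(P(z(y))-f'(y)\big),
\end{equation}
and look for a solution that runs from $z(0)=0$ to $z(\ru)=h(\pu)$.

We use the following form of the Picard--Lindel\"of theorem \cite[Chapter 2]{Teschl2012}. \emph{Let $I,J$ be compact intervals, and let $g(y,z,\alpha)$ be continuous on $I\times\mathbb{R}\times J$ and uniformly Lipschitz in $z$. Fix a point of $I$ and a value of $z$ there. Then $z'=g(y,z,\alpha)$ has exactly one solution on $I$ with that value, and this solution depends continuously on $\alpha\in J$.} It applies to Eq.~\eqref{eq:ode} because $P$ is Lipschitz and $f'$ is continuous. We also use the standard comparison principle, whose proof we include.

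\begin{lemma}\label{lem:compare}
Let $\alpha>0$, and let $u,w$ be Lipschitz functions on $[a,b]\subseteq[0,1]$ with $u(a)\le w(a)$. If $u'\le\alpha(P(u)-f')$ and $w'\ge\alpha(P(w)-f')$ almost everywhere, then $u\le w$ on $[a,b]$.
\end{lemma}
\begin{proof}
The Lipschitz function $D=\max\{u-w,0\}$ satisfies $D'\le\kappa D$ almost everywhere, where $\kappa=\alpha/\rl$. Thus $e^{-\kappa y}D(y)$ is non-increasing. It is non-negative and vanishes at $a$, so $D=0$.
\end{proof}

\subsection{Existence of an Equalizer}\label{sec:exist}
For $\alpha\ge1$, let $z_\alpha$ be the solution of Eq.~\eqref{eq:ode} on $[0,\ru]$ with $z_\alpha(\ru)=h(\pu)$.

(\textbf{Monotonicity}) We claim that $z_\alpha'>0$ on $[0,\ru)$. Otherwise $P(z_\alpha(s))\le f'(s)$ for some $s<\ru$. Since $f'$ is non-decreasing, Lemma~\ref{lem:compare} applies on $[s,\ru]$ to $u=z_\alpha$ and the constant $w=z_\alpha(s)$. It gives $z_\alpha(\ru)\le z_\alpha(s)$, and hence the contradiction
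\[
\pu=P(z_\alpha(\ru))\le P(z_\alpha(s))\le f'(s)<\pu .
\]

(\textbf{Choice of $\alpha$}) Integrating Eq.~\eqref{eq:ode} gives
\[
z_\alpha(0)=h(\pu)-\alpha\int_0^{\ru}\big(P(z_\alpha)-f'\big)\,dy .
\]
By the claim, the integrand is non-negative and $\pl\le P(z_\alpha)\le\pu$. So the integral lies between $\int_0^{\rl}(\pl-f')=h(\pl)$ and $\int_0^{\ru}(\pu-f')=h(\pu)$. Consequently $z_\alpha(0)\ge0$ at $\alpha=1$, and $z_\alpha(0)\le0$ at $\alpha=h(\pu)/h(\pl)$. By continuity, $z_\alpha(0)=0$ for some $\alpha$ in between. Fix this $\alpha$ and write $z=z_\alpha$.

(\textbf{The Equalizer}) Let $\varphi=P(z)$ on $[0,\ru]$ and $\varphi=\pu$ on $[\ru,1]$. This function is continuous and non-decreasing, and Eq.~\eqref{eq:ode} with $z(0)=0$ gives $z=\alpha G$ on $[0,\ru]$. Since $\varphi\ge\pl$, we have $z(\rl)\ge\alpha F_{\pl}(\rl)\ge h(\pl)$. Hence $z(\omega_*)=h(\pl)$ for some $\omega_*\in(0,\rl]$. By the definition of $P$, we have $\varphi=\pl$ on $[0,\omega_*]$ and $h(\varphi)=z=\alpha G$ on $[\omega_*,\ru]$. So $\varphi$ is an $\alpha$-equalizer with threshold $\omega_*$.

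\subsection{Proof of Parts (i)--(iii)}
By Eq.~\eqref{eq:principle}, $\alpha=\alpha_*(\mathcal{S})$. Eq.~\eqref{eq:equal} at $\omega_*$ reads $\alpha F_{\pl}(\omega_*)=h(\pl)$, which is (i). No other threshold satisfies (i), because $F_{\pl}$ is strictly increasing on $[0,\rl]$.

For functions with values at least $\pl$, the differential equation of the BVP is exactly Eq.~\eqref{eq:ode} under the substitution $z=h(\varphi)$. Hence $\varphi_*=h^{-1}(z)$, on $[\omega_*,\ru]$, is a strictly increasing solution of $\BVP(\omega_*,\alpha)$ that ends at $\pu$. It is the only strictly increasing solution, because Eq.~\eqref{eq:ode} has only one solution with the value $h(\pl)$ at $\omega_*$. Theorem~\ref{thm:upper} gives the rest of (ii).

For (iii), let $\tilde\varphi$ be a solution as described there, with threshold $\omega$ and $\tilde\alpha=h(\pl)/F_{\pl}(\omega)\ge1$. Extend it by constants to $[0,1]$. The two sides of Eq.~\eqref{eq:equal}, written for $\tilde\varphi$ and $\tilde\alpha$, agree at $\omega$ and have the same derivative on $(\omega,\ru)$. So $\tilde\varphi$ is an $\tilde\alpha$-equalizer. By Eq.~\eqref{eq:principle}, $\tilde\alpha=\alpha$, and therefore $\omega=\omega_*$.

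\subsection{Proof of Part (iv)}
We show that an optimal pricing function never exceeds $\varphi$ while it is selling, and yet must collect the same total profit. Keep $\alpha$, $z$, $\varphi$ and $G$ from Section~\ref{sec:exist}. Let $\PM_\psi$ be $\alpha$-competitive, and put
\[
\tau=\sup\big(\{0\}\cup\{y:\psi(y)\le\pu\}\big),\qquad
u(t)=\alpha\Big(\int_0^t\psi(s)\,ds-f(t)\Big)\quad\text{for }t\in[0,\tau].
\]
We claim that $h(p)\le u(t)$ in each of the following situations:
\[
\text{(a)}\ \ t<\tau\text{ and }\pl\le p<\psi(t);\qquad\qquad\text{(b)}\ \ t=\tau\text{ and }p=\pu .
\]
To see this, we use the instances of \cite[Section 5.2]{Tan2020}. First send $m$ requests of size $t/m$, each with density equal to the price that it faces (omit them if $t=0$). These prices are posted at utilizations below $\tau$, so they lie in $[\pl,\pu]$, and all $m$ requests are accepted. Then send $m$ requests of size $1/m$ and density $p$. None of these is accepted in (a), and at most one in (b). As $m\to\infty$, the online welfare tends to $u(t)/\alpha$, while the offline welfare is at least $h(p)-\pu/m$ by Eq.~\eqref{eq:round}. Hence $h(p)\le\beta u(t)/\alpha$ for every $\beta>\alpha$, which proves the claim.

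In situation (a), the claim gives $p\le P(u(t))$. Since also $P\ge\pl$, it follows that $\psi\le P(u)$ on $[0,\tau)$. Thus $u'\le\alpha(P(u)-f')$ almost everywhere, and $u(0)=z(0)=0$. Lemma~\ref{lem:compare} yields $\psi\le P(u)\le P(z)=\varphi$ on $[0,\min\{\tau,\ru\})$. On $[\ru,\tau)$ we have $\psi\le\pu=\varphi$ anyway. So $\psi\le\varphi$ on $[0,\tau)$, and situation (b) gives
\[
h(\pu)\le u(\tau)\le\alpha G(\tau)\le\alpha G(\ru)=h(\pu).
\]
The last inequality is strict unless $\tau=\ru$, since $G$ strictly increases on $[0,\ru]$ and strictly decreases on $[\ru,1]$. Therefore $\tau=\ru$, so $\psi>\pu$ on $(\ru,1]$. Equality in the middle inequality forces $\psi=\varphi$ almost everywhere on $[0,\ru)$.

Finally, approach any $t\in(0,\ru)$ from the left through points of equality. Since $\psi$ is monotone and $\varphi$ is continuous, we get $\psi(t)\ge\varphi(t)$. Also $\psi(0)\ge\pl=\varphi(0)$. Hence $\psi=\varphi=\phi_*$ everywhere on $[0,\ru)$, and Theorem~\ref{thm:main} is proved. \qed

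\begin{remark}[Computation]
Every zero of $\alpha\mapsto z_\alpha(0)$ in $[1,h(\pu)/h(\pl)]$ yields an equalizer, so by Eq.~\eqref{eq:principle} there is exactly one. A single bisection on this interval therefore finds $\alpha_*(\mathcal{S})$, in place of the nested searches of \cite[Appendix J]{Tan2020}. The three cases of that paper record whether $f'(1)$ lies below, inside or above the range of prices. Here they affect only the formula for $P$, which the proof never needs.
\end{remark}

\section{Conclusion and Future Work}
We reproved the theorem of Tan et al.\ by constructing one price curve and using it twice, as the supplier's prices and as the adversary's bids. Two features of the model were essential. The state of an algorithm is a single number, and the condition $\pl>f'(0)$ makes the map from profit to price Lipschitz. It would be interesting to find a similar argument for several resources, or for the model without density bounds, where optimal designs are no longer unique \cite{Sang2026}.

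\begin{thebibliography}{99}

\bibitem{Blum2011}
A.~Blum, A.~Gupta, Y.~Mansour, and A.~Sharma.
Welfare and profit maximization with production costs.
In \emph{Proc.\ FOCS}, 2011.

\bibitem{ElYaniv2001}
R.~El-Yaniv, A.~Fiat, R.~M. Karp, and G.~Turpin.
Optimal search and one-way trading online algorithms.
\emph{Algorithmica}, 30:101--139, 2001.

\bibitem{Huang2015}
Z.~Huang and A.~Kim.
Welfare maximization with production costs: A primal dual approach.
In \emph{Proc.\ SODA}, 2015. arXiv:1411.4384.

\bibitem{Lin2019}
Q.~Lin, H.~Yi, J.~Pang, M.~Chen, A.~Wierman, M.~Honig, and Y.~Xiao.
Competitive online optimization under inventory constraints.
\emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, 3(1), 2019. arXiv:1901.09161.

\bibitem{Lorenz2009}
J.~Lorenz, K.~Panagiotou, and A.~Steger.
Optimal algorithms for $k$-search with application in option pricing.
\emph{Algorithmica}, 55:311--328, 2009.

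\bibitem{Jazi2025}
H.~Nekouyan Jazi, B.~Sun, R.~Boutaba, and X.~Tan.
Posted price mechanisms for online allocation with diseconomies of scale.
arXiv:2502.02543, 2025.

\bibitem{Sang2026}
H.~Sang, B.~Sun, and X.~Tan.
Beyond a single optimal design: A dynamical systems characterization of online allocation with convex costs.
arXiv:2609.22651, 2026.

\bibitem{Sun2020}
B.~Sun, A.~Zeynali, T.~Li, M.~Hajiesmaili, A.~Wierman, and D.~H.~K. Tsang.
Competitive algorithms for the online multiple knapsack problem with application to electric vehicle charging.
\emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, 4(3), 2020. arXiv:2010.00412.

\bibitem{Tan2020}
X.~Tan, B.~Sun, A.~Leon-Garcia, Y.~Wu, and D.~H.~K. Tsang.
Mechanism design for online resource allocation: A unified approach.
\emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, 4(2), 2020. Numbering follows arXiv:2004.09640.

\bibitem{Tan2023}
X.~Tan, S.~Yu, R.~Boutaba, and A.~Leon-Garcia.
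Threshold policies with tight guarantees for online selection with convex costs.
arXiv:2310.06166, 2023.

\bibitem{Teschl2012}
G.~Teschl.
\emph{Ordinary Differential Equations and Dynamical Systems}.
American Mathematical Society, 2012.

\bibitem{Zhou2008}
Y.~Zhou, D.~Chakrabarty, and R.~Lukose.
Budget constrained bidding in keyword auctions and online knapsack problems.
In \emph{Proc.\ WINE}, 2008.

\end{thebibliography}

\end{document}
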